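# Propagation of chaos in wave kinetic theory from second moment estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Hani proved that the Fourier modes of the cubic Schrödinger equation with Gaussian data become independent Gaussians in the kinetic limit. All moments converge, on a time interval that does not depend on their order. Their proof extends the diagrammatic analysis behind their derivation of the wave kinetic equation from two trees to arbitrarily many. We show that this extension is unnecessary. We deduce the theorem from three second moment statements of the earlier derivation, by an argument that estimates no Feynman diagram. The main step interpolates between those statements and a crude bound on large Cameron–Martin balls.

## 1. Introduction

The wave kinetic equation predicts the variances of the Fourier modes of a weakly nonlinear wave. Its formal derivation rests on a stronger belief: distinct modes stay nearly independent, and stay nearly Gaussian if they start that way. For the cubic Schrödinger equation, Deng and Hani justified the prediction for variances in [DH1] and the stronger belief in [DH2]. This paper gives a short route from the first result to the second.

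### 1.1. The kinetic setup

Let $d\ge3$, $\beta\in(\mathbb R^+)^d$ and $\mathbb Z_L^d=(L^{-1}\mathbb Z)^d$. Put $\Delta_\beta=(2\pi)^{-1}\sum_j\beta^j\partial_j^2$, $\langle k,\ell\rangle_\beta=\sum_j\beta^jk^j\ell^j$ and $|k|_\beta^2=\langle k,k\rangle_\beta$. On the torus of side $L$ consider

$$(i\partial_t-\Delta_\beta)u+L^{d-1}|u|^2u=0,\qquad \widehat u(0,k)=\sqrt{n_{\rm in}(k)}\,\eta_k. \tag{NLS}$$

Here $u=L^{-d}\sum_{k\in\mathbb Z_L^d}\widehat u(t,k)e^{2\pi ik\cdot x}$, and the $\eta_k$ are independent standard complex Gaussians. The kinetic time is $T_{\rm kin}=L^2/2$. Let $n(t,k)$ solve

$$\partial_tn=\int(n_1n_2n_3-nn_2n_3+n_1nn_3-n_1n_2n)\,\boldsymbol\delta(k_1-k_2+k_3-k)\,\boldsymbol\delta(\Omega)\,dk_1dk_2dk_3 \tag{WKE}$$

with $n(0)=n_{\rm in}$, where $n_j=n(t,k_j)$ and $\Omega=|k_1|_\beta^2-|k_2|_\beta^2+|k_3|_\beta^2-|k|_\beta^2$.

Our hypotheses are those of [DH2]:

- $\beta$ lies outside the Lebesgue null set $\mathfrak Z$ of [DH1, Lemma A.1].
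- $n_{\rm in}\ge0$, and $\|k^\alpha\partial^{\alpha'}n_{\rm in}\|_{L^2}\le C_1$ for $|\alpha|,|\alpha'|\le40d$.
- $A\ge40d$ is fixed, and $\delta>0$ is small depending on $(A,\beta,C_1)$.

Let $T=\delta T_{\rm kin}$, and let $E$ be the event that (NLS) has a smooth solution on $[0,T]$.

**Theorem 1.1** ([DH1, Theorem 1.1]). *For large $L$ we have $\mathbb P(E)\ge1-L^{-A}$. As $L\to\infty$,*
$$\mathbb E\big(\mathbf 1_E|\widehat u(t,k)|^2\big)-n(t/T_{\rm kin},k)\to0$$
*uniformly in $t\in[0,T]$ and $k\in\mathbb Z_L^d$.*

The paper [DH1] is written for Schwartz data, but its constants involve only $C_1$; see the remarks after its Theorem 1.1, and [DH2, Remark 1.2]. Our own arguments use only that $n_{\rm in}\lesssim\langle k\rangle^{-40d}$, and that on $E$ the solution is continuous in $H^s$ for some $s>d/2+2$.

### 1.2. Propagation of chaos and Gaussianity

We give a new proof of the following result, which is Theorem 1.3 of [DH2].

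**Theorem 1.2.** *Under the hypotheses above, fix $r\ge1$ and nonnegative integers $p_j,q_j$ for $1\le j\le r$. As $L\to\infty$,*
$$\mathbb E\Big(\mathbf 1_E\prod_{j=1}^r\widehat u(t,k_j)^{p_j}\,\overline{\widehat u(t,k_j)}^{\,q_j}\Big)-\prod_{j=1}^r\mathbf 1_{p_j=q_j}\,p_j!\,n(t/T_{\rm kin},k_j)^{p_j}\longrightarrow0,$$
*uniformly in $t\in[0,T]$ and in distinct $k_1,\dots,k_r\in\mathbb Z_L^d$. The number $\delta$ does not depend on $r$, $p_j$ or $q_j$.*

The proof in [DH2] also yields a power rate of convergence and allows the order of the moment to grow like $\log L$. We do not recover these supplements to the theorem, and we do not treat the non-Gaussian results of that paper.

### 1.3. Background literature

The proof in [DH2] introduces gardens, which are collections of many paired trees. It then carries the main stages of [DH1] over to them: skeletons, cancellation of irregular chains, the molecule counting algorithm, and the bounds on time integrals. It also repeats the remainder analysis with a longer expansion. The later works [DH3, DH4], on other scaling laws and on long times, are diagrammatic as well, and the counting algorithm is studied in [BC]. De Suzzoni [dS] proves asymptotic Gaussianity of fixed-order iterates for general equations, without reaching kinetic times.

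We use none of these extensions. From [DH1] we take Theorem 1.1 and two second moment bounds, recalled in Section 3. Their proofs are diagrammatic, and we do not simplify them.

Several of our tools have a history.

- Bounds on the iterates and the linearized operator that lose a small power of $L$ appear in [DH0, CG].
- Estimating a random operator through its flattenings is the method of [DNY]. The noncommutative Khintchine inequality is used for such estimates in [K, BDH].
- Isoperimetry is a classical tool for Gaussian polynomials [LT, Section 3.2]. We have not seen it combined with the three circles theorem as in Lemma 4.1.
- Lemma 4.2 is a moment version of the second order Poincaré inequality [C, NPR].
- Section 6 uses the relative energy method [D].

### 1.4. Idea of the proof

The $n$-th Picard iterate $\mathcal J_n$ is a Gaussian polynomial of degree $2n+1$, and [DH1] gives $\|\mathcal J_n\|_2\lesssim\rho_0^n$ with $\rho_0\sim\delta^{1/4}$. Hypercontractivity then gives $\|\mathcal J_n\|_p\lesssim(p\rho_0)^n$. This is useless for $p>1/\rho_0$, and it says nothing about Gaussianity.

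We add one estimate. Shift the underlying Gaussian vector by any $h$ with $|h|\le L^{1/3}$. Then the gradient of $\mathcal J_n$ stays bounded by $(\log L)^{6n}$, uniformly in $h$. Since logarithmic losses are allowed, this follows by induction from a single trilinear inequality.

The estimate has two consequences. First, the $L^p$ norm of a polynomial of degree $m$ is controlled by its size under shifts of length $2p\sqrt m$. By the three circles theorem, the crude estimate enters at this radius only with an exponent $O_p(1/\log L)$. The logarithms therefore disappear, and $\|\mathcal J_n\|_p\lesssim_p(15\rho_0)^n$ for every $p$. Second, Cauchy's inequality makes the Hessians of the low iterates small, which forces Wick's rule.

The same interpolation applies to the linearized operator. It shows that the remainder is small outside an event of probability $O_p(L^{-p})$, for every $p$.

### 1.5. Organization of the paper

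Sections 2 and 3 contain the reductions and the quoted results. Section 4 states the two main estimates and deduces Theorem 1.2 from them. They are proved in Sections 5 and 6.

## 2. Preliminary reductions

### 2.1. Reduction of (NLS)

Set $\kappa=\delta/(2L^{d-1})$ and $\mathcal M=\sum_k|\widehat u(0,k)|^2$. For $t\in[0,1]$ define
$$a_k(t)=e^{-\pi i\delta L^2|k|_\beta^2t-2i\kappa\mathcal Mt}\,\widehat u(Tt,k).$$
Mass conservation gives $\sum_k|a_k|^2=\mathcal M$ and $\partial_ta=\mathcal C(a,\bar a,a)$, where
$$\mathcal C(f_1,f_2,f_3)_k=i\kappa\sum_{k_1-k_2+k_3=k}\epsilon\,e^{i\omega t}(f_1)_{k_1}(f_2)_{k_2}(f_3)_{k_3},$$
with $\omega=\pi\delta L^2\Omega$ and $\epsilon=1-\mathbf 1_{k_2=k_1}-\mathbf 1_{k_2=k_3}$.

Write $\mathcal I_s=\int_s^t$ and $N=\lfloor\log L\rfloor$. Define
$$\mathcal J_0=a(0),\qquad \mathcal J_n=\sum_{n_1+n_2+n_3=n-1}\mathcal I_0\mathcal C(\mathcal J_{n_1},\overline{\mathcal J_{n_2}},\mathcal J_{n_3}),\qquad\mathcal J=\sum_{n\le N}\mathcal J_n.$$
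The remainder $b=a-\mathcal J$ solves
$$b=\mathcal R+\mathscr Lb+\mathcal N. \tag{2.1}$$
Here $\mathcal R$ is the sum of $\mathcal I_0\mathcal C(\mathcal J_{n_1},\overline{\mathcal J_{n_2}},\mathcal J_{n_3})$ over $n_j\le N$ with $n_1+n_2+n_3\ge N$. The term $\mathcal N$ collects the terms quadratic or cubic in $b$. Finally $\mathscr L=\mathcal I_0\mathcal B$, where
$$\mathcal Bf=\mathcal C(f,\overline{\mathcal J},\mathcal J)+\mathcal C(\mathcal J,\bar f,\mathcal J)+\mathcal C(\mathcal J,\overline{\mathcal J},f).$$

With $z^+=z$ and $z^-=\bar z$, define kernels for $1\le n\le N$ by
$$(\mathscr L^nf)_k(t)=\sum_{\zeta=\pm}\sum_\ell\int_0^t(\mathscr L^n)^\zeta_{k\ell}(t,s)f_\ell(s)^\zeta\,ds.$$
Each kernel is a polynomial in $(\eta,\bar\eta)$. Its homogeneous part of degree $2m$ is denoted by $(\mathscr L^n)^{m,\zeta}_{k\ell}$, and vanishes unless $n\le m\le n(2N+1)$.

### 2.2. Reduction of Theorem 1.2

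Multiplying the data by a constant phase preserves their law and the event $E$. So the moment in Theorem 1.2 vanishes if $\sum p_j\ne\sum q_j$.

Otherwise the random phase $e^{2i\kappa\mathcal Mt}$ cancels. The moment is then the corresponding moment of $a$ times a deterministic unimodular factor, which is $1$ if $p_j=q_j$ for all $j$. It therefore suffices to prove, for fixed $R$ and signs $\zeta_j$, that
$$\mathbb E\Big(\mathbf 1_E\prod_{j=1}^{R}a_{k_j}(t)^{\zeta_j}\Big)=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\mathbf 1_{k_i=k_j,\ \zeta_i\ne\zeta_j}\,n(\delta t,k_i)+o(1). \tag{2.2}$$
Here $\mathcal P$ runs over pairings of $\{1,\dots,R\}$. The error must be uniform in $t\in[0,1]$ and in the $k_j$, which may now coincide.

### 2.3. Parameters and notations

Put $K=L^{1/3}$ and $Q=(\log L)^3$. Implicit constants may depend on $(d,\beta,C_1,\delta)$, and $L$ is large depending on these and on any fixed exponent $p$. We write $|\cdot|$ for the $\ell^2$ norm of a vector and the operator norm of a matrix. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm of $|\cdot|$.

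Let $g$ be the real standard Gaussian vector listing all $\sqrt2\operatorname{Re}\eta_k$ and $\sqrt2\operatorname{Im}\eta_k$. Polynomials in $g$ extend to complex arguments, and $\bar P$ is the polynomial with conjugated coefficients. For scalar, vector or matrix valued $P$, set
$$P^{[\sigma]}(g)=\sup_{h\text{ complex},\ |h|\le\sigma}|P(g+h)|,\qquad P^*=P^{[K]}.$$

The entries of the iterates and kernels have absolutely summable coefficients, since $\sum_k\sqrt{n_{\rm in}(k)}<\infty$. Setting $\eta_k=0$ for large $|k|$ therefore approximates them and their gradients in every norm $\|(\cdot)^*\|_p$. Our constants do not depend on the number of variables, so in Sections 4.1 and 5 we assume this number is finite.

A random vector $F=(F_k)$ is *covariant* if, for all $\phi\in\mathbb R$ and $y\in\mathbb R^d$, multiplying each $\eta_\ell$ by $e^{i(\phi+\ell\cdot y)}$ multiplies each $F_k$ by $e^{i(\phi+k\cdot y)}$. The iterates are covariant. These rotations preserve the law of $\eta$, so covariant $F,G$ satisfy
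$$\mathbb EF_k=0,\qquad\mathbb EF_kG_\ell=0,\qquad\mathbb EF_k\overline{G_\ell}=0\ \text{ if }k\ne\ell. \tag{2.3}$$

## 3. A summary of the quoted results

### 3.1. Second moment bounds

**Proposition 3.1** ([DH1, Propositions 2.5 and 11.2]). *There is a constant $C^+$, independent of $\delta$ and $L$, with the following property. Put $\rho_0=(C^+\sqrt\delta)^{1/2}$. Uniformly in $n\le N$, in $m,k,\ell,\zeta$, and in $0\le s<t\le1$,*
$$\|(\mathcal J_n)_k(t)\|_2\lesssim\langle k\rangle^{-10d}\rho_0^n,\qquad\|(\mathscr L^n)^{m,\zeta}_{k\ell}(t,s)\|_2\lesssim\langle k-\zeta\ell\rangle^{-10d}L^{20d}\rho_0^m.$$

Any fixed power of $L$ in the second bound would serve equally well. We set $\rho=15\rho_0$. The only smallness we add to that required by [DH1] is that $\rho\le1/2$ be small depending on $d$; this is specified at the end of Section 6.

### 3.2. Classical inequalities

Below, $g'$ is an independent copy of $g$, and $W,W'$ are independent real standard Gaussian vectors.

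**(G1)** [J, C] For complex polynomials $P,P'$ we have the Poincaré inequality $\|P-\mathbb EP\|_2\le\|\nabla P\|_2$ and the identity
$$\mathbb E(PP')-\mathbb EP\,\mathbb EP'=\int_0^1\mathbb E\big(\nabla P(g_s)\cdot\nabla P'(g)\big)\,ds,\qquad g_s=sg+\sqrt{1-s^2}\,g'.$$
If $\deg P\le m$, then $\|\nabla P\|_2\le\sqrt m\|P\|_2$, and $\|P\|_p\le(p-1)^{m/2}\|P\|_2$ for $p\ge2$.

**(G2)** (Isoperimetry [LT, Section 1.1].) If $\mathbb P(g\in\mathcal A)\ge1/2$, then $\mathbb P(\operatorname{dist}(g,\mathcal A)>\sigma)\le e^{-\sigma^2/2}$.

**(G3)** (Maurey–Pisier [P, Theorem 2.2].) For a vector valued polynomial $F$, a seminorm $\mathsf n$ and $q\ge1$,
$$\|\mathsf n(F-\mathbb EF)\|_q\le\tfrac\pi2\|\mathsf n(\nabla F(g)g')\|_q.$$

**(G4)** (Noncommutative Khintchine [LP].) For matrices $M_i$ with both dimensions at most $e^Q$,
$$\Big\|\sum_iW_iM_i\Big\|_Q\lesssim\sqrt Q\,\max\Big(\Big|\sum_iM_iM_i^\dagger\Big|,\Big|\sum_iM_i^\dagger M_i\Big|\Big)^{1/2}.$$
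The two square roots are the norms of the block row and the block column formed by the $M_i$.

**(S)** (Strichartz [KV, Theorem 1.1], based on [BD].) On the unit torus put
$$Sf(t,x)=\sum_kf_ke^{2\pi iLk\cdot x+\pi i\delta L^2|k|_\beta^2t}.$$
If $f$ is supported in a cube of side $3$ and $2(d+2)/d<q\le\infty$, then
$$\|Sf\|_{L^q([-1,2]\times\mathbb T^d)}\lesssim L^{d/2-(d+2)/q}|f|.$$
By Galilean invariance the position of the cube is irrelevant.

## 4. Gaussian polynomials and the main estimates

### 4.1. Two lemmas

**Lemma 4.1.** *Let $P$ be a complex polynomial of degree at most $m$, where $m\ge1$. Let $p\ge2$ satisfy $2p\sqrt m<K$. Then*
$$\|P\|_p\le3\big(e^m\|P\|_2\big)^{1-\theta}\|P^*\|_2^\theta,\qquad\theta=\frac{\log(2p)}{\log(K/\sqrt m)}.$$

*Proof.* Iterating (G1), the Hilbert–Schmidt norm of $\nabla^jP$ has $L^2$ norm at most $m^{j/2}\|P\|_2$. Taylor's formula gives
$$\|P^{[\sqrt m]}\|_2\le\sum_j\frac{m^j}{j!}\|P\|_2=e^m\|P\|_2.$$
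Let $\sigma=2p\sqrt m=(\sqrt m)^{1-\theta}K^\theta$. Apply the three circles theorem to $z\mapsto P(g+zh)$ for each unit vector $h$. This gives $P^{[\sigma]}\le(P^{[\sqrt m]})^{1-\theta}(P^*)^\theta$. By Hölder's inequality,
$$\Theta:=\|P^{[\sigma]}\|_2\le(e^m\|P\|_2)^{1-\theta}\|P^*\|_2^\theta.$$

The set $\{P^{[\sigma]}\le2\Theta\}$ has probability at least $3/4$, and $|P|\le2\Theta$ within distance $\sigma$ of it. By (G2), $\mathbb P(|P|>2\Theta)\le e^{-2p^2m}$. Hence
$$\|P\|_p\le2\Theta+e^{-pm}\|P\|_{2p}\le2\Theta+e^{-pm}(2p)^{m/2}\|P\|_2\le3\Theta.\qquad\square$$

**Lemma 4.2.** *Let $X_1,\dots,X_R$ be complex polynomials with $\mathbb EX_1=0$ and $\|(\nabla X_j)^*\|_4\le\Lambda$ for all $j$. Put $Y_j=\prod_{i\ne1,j}X_i$. Then*
$$\Big|\mathbb E\prod_{j=1}^RX_j-\sum_{j=2}^R\mathbb E(X_1X_j)\,\mathbb EY_j\Big|\le\frac{2\Lambda^2}K\sum_{j=2}^R\|Y_j\|_2.$$

*Proof.* Let $\Gamma_{j,s}=\nabla X_1(g_s)\cdot\nabla X_j(g)$. By (G1),
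$$\mathbb E\prod_jX_j=\sum_{j\ge2}\int_0^1\mathbb E(\Gamma_{j,s}Y_j)\,ds,\qquad\mathbb E(X_1X_j)=\int_0^1\mathbb E\Gamma_{j,s}\,ds.$$
Cauchy's inequality for $z\mapsto\nabla X_j(g+zh)$ bounds the operator norm of the Hessian of $X_j$ by $K^{-1}(\nabla X_j)^*$. The Poincaré inequality in $(g,g')$ then gives $\|\Gamma_{j,s}-\mathbb E\Gamma_{j,s}\|_2\le2\Lambda^2/K$. The claim follows by Cauchy–Schwarz. $\square$

### 4.2. The main estimates

The following two propositions are proved in Sections 5 and 6.

**Proposition 4.3.** *In the range of parameters of Proposition 3.1,*
$$\big\|(\nabla(\mathcal J_n)_k(t))^*\big\|_4\lesssim(\log L)^{6n},\qquad\big\|((\mathscr L^n)^{m,\zeta}_{k\ell}(t,s))^*\big\|_2\le L^d(\log L)^{7m}.$$

**Proposition 4.4.** *For each fixed $p\geq 2$ there is an event $E'$ with $\mathbb P(E')\ge1-L^{-p}$ such that $\sup_{t,k}|b_k(t)|\le L^{-1}$ on $E\cap E'$.*

The proof of Proposition 4.4 uses the following consequence of Proposition 4.3.

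**Corollary 4.5.** *For each fixed $p\ge2$, uniformly in the other parameters,*
$$\|(\mathcal J_n)_k(t)\|_p\lesssim_p\langle k\rangle^{-9d}\rho^n,\qquad\|(\mathscr L^n)^\zeta_{k\ell}(t,s)\|_p\lesssim_p\langle k-\zeta\ell\rangle^{-9d}L^{20d}\rho^n.$$

*Proof.* Let $P$ be $(\mathcal J_m)_k(t)$ or $(\mathscr L^n)^{m,\zeta}_{k\ell}(t,s)$. It has degree at most $2m+1$, with $m\le3N^2$. Proposition 3.1 gives $\|P\|_2\lesssim\Xi\rho_0^m$, where $\Xi$ is the corresponding weight. We also have $\|P^*\|_2\le L^d(\log L)^{7m}$ by Proposition 4.3; for the iterates, use $P^*\le|P|+K(\nabla P)^*$.

In Lemma 4.1 we have $\theta\le4\log(2p)/\log L$. Thus $L^{d\theta}\le(2p)^{4d}$. For large $L$ we also have $\theta\le1/10$ and $(\rho_0^{-1}(\log L)^7)^\theta\le2$. Therefore
$$\|P\|_p\lesssim_p\Xi^{1-\theta}(2e^2\rho_0)^m\le\Xi^{1-\theta}\rho^m.$$
For the kernel, sum over $m\ge n$. $\square$

*Proof of Theorem 1.2.* Let $n_0=\lfloor\sqrt{\log L}\rfloor$ and $X_k=\sum_{n\le n_0}(\mathcal J_n)_k(t)$. By Corollary 4.5, $\|X_k\|_p\lesssim_p1$. We claim that for each fixed $p$,
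$$\|\mathbf 1_Ea_k(t)-X_k\|_p\to0\quad\text{uniformly in }t,k. \tag{4.1}$$
Take $E'$ from Proposition 4.4 with exponent $2dp$, and write
$$\mathbf 1_Ea_k-X_k=\mathbf 1_{E\cap E'}b_k+\mathbf 1_{E\setminus E'}a_k-\mathbf 1_{(E\cap E')^c}\mathcal J_k+(\mathcal J_k-X_k).$$
We bound the $L^p$ norms of the four terms in turn.

- The first is at most $L^{-1}$.
- The second is at most $\|\mathcal M^{1/2}\|_{2p}L^{-d}\lesssim_pL^{-d/2}$.
- The third is at most $\|\mathcal J_k\|_{2p}(L^{-A}+L^{-2dp})^{1/(2p)}$, which tends to zero by Corollary 4.5.
- The fourth is $O_p(\rho^{n_0})$, again by Corollary 4.5.

This proves (4.1). By Hölder's inequality, we may replace $\mathbf 1_Ea_k$ by $X_k$ in (2.2).

Proposition 4.3 gives $\|(\nabla X_k)^*\|_4\lesssim(\log L)^{6n_0}=L^{o(1)}$, and the same holds for $\overline{X_k}$. Applying Lemma 4.2 repeatedly,
$$\mathbb E\prod_{j=1}^RX_{k_j}^{\zeta_j}=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\mathbb E\big(X_{k_i}^{\zeta_i}X_{k_j}^{\zeta_j}\big)+O_R(L^{-1/3+o(1)}).$$
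By (2.3), each covariance vanishes unless $k_i=k_j$ and $\zeta_i\ne\zeta_j$. In that case it is bounded, and it equals $n(\delta t,k_i)+o(1)$ by (4.1) and Theorem 1.1. This is (2.2). $\square$

## 5. Growth on large balls

This section proves Proposition 4.3. It uses nothing from [DH1].

### 5.1. The nonlinearity at a fixed time frequency

Fix $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and let $\widehat\chi(z)=(2\pi)^{-1}\int\chi(t)e^{-izt}dt$. Expanding $\chi(t)e^{i\omega t}$ in a Fourier series gives
$$e^{i\omega t}=\sum_{\nu\in\mathbb Z}\widehat\chi(\nu-\omega)e^{i\nu t},\qquad t\in[0,1]. \tag{5.1}$$

Partition $\mathbb Z_L^d$ into unit cubes, and fix three of them, $B_1,B_2,B_3$. For $k_j\in B_j$ define the tensor
$$\tau_\nu(k_1,k_2,k_3,k)=L^{1-d}\,\epsilon\,\widehat\chi(\nu-\omega)\,\mathbf 1_{k_1-k_2+k_3=k}.$$
Its last index lies in a cube of side $3$. We also regard $\tau_\nu$ as a quadrilinear form. A *flattening* is a matrix obtained by splitting the four indices into two nonempty groups. For $j\le3$, let $|f|_{(j)}$ be the supremum of $|\tau_\nu|$ with $f$ in slot $j$ and unit vectors in the other slots.

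**Lemma 5.1.** *The following hold uniformly in $\nu$ and in the cubes.*

*(a) Every flattening of $\tau_\nu$ has norm $\lesssim(\log L)^{1/2}$.*

*(b) $|\tau_\nu(f_1,f_2,f_3,f_4)|\lesssim L^{-1}\prod_j|f_j|$.*

*(c) $\big\||W|_{(j)}\big\|_Q\lesssim\sqrt Q\,L^{-1/3}$.*

*Proof.* (a) Put $\xi=L(k_1-k)$ and $\xi'=L(k_3-k)$. These integer vectors range over cubes of side $O(L)$, and $\omega=-2\pi\delta\langle\xi,\xi'\rangle_\beta$. If $\epsilon\ne0$, then $\xi$ and $\xi'$ are both nonzero or both zero. We count the quadruples with $\epsilon\ne0$ for which $\omega$ lies in a given unit interval.

Fixing two of the four indices fixes one of $\xi$, $\xi'$, $\xi+\xi'$, $\xi-\xi'$. We claim that $O(L^{d-1})$ choices remain. Suppose $\xi\ne0$ is fixed, and pick $j$ with $\xi^j\ne0$. The other coordinates of $\xi'$ determine its $j$-th coordinate up to $O(1)$ choices. If $\xi=0$ there is only one choice. The case of fixed $\xi'$ is symmetric. If $\xi\pm\xi'$ is fixed, use
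$$4\langle\xi,\xi'\rangle_\beta=|\xi+\xi'|_\beta^2-|\xi-\xi'|_\beta^2.$$
The last $d-1$ coordinates of $\xi\mp\xi'$ confine the square of its first coordinate to an interval of bounded length. The claim follows.

Next we claim that fixing one index leaves $O(L^{2d-2}\log L)$ choices. Fix coordinates $3,\dots,d$ of $\xi$ and $\xi'$, in $O(L^{2d-4})$ ways. For $j=1,2$, let $r_j(z)$ count the pairs of $j$-th coordinates with product $z$. We must sum $r_1(z_1)r_2(z_2)$ over integers with $\beta^1z_1+\beta^2z_2$ in an interval of bounded length. By Schur's test this sum is $\lesssim|r_1||r_2|$.

Now $|r_j|^2$ counts integer solutions of $xy=(x+u)(y-v)$, that is, of $uy-vx=uv$. Here $x,y$ lie in intervals of length $O(L)$, and $|u|,|v|\lesssim L$. The case $(u,v)=0$ contributes $O(L^2)$. Each primitive vector $e\in\mathbb Z^2$ with $|e|\lesssim L$ has $O(L/|e|)$ nonzero multiples $(u,v)$. For each of them the solutions $(x,y)$ differ by multiples of $e$, so there are $O(L/|e|)$ solutions. Thus
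$$|r_j|^2\lesssim L^2+\sum_{0<|e|\lesssim L}L^2|e|^{-2}\lesssim L^2\log L,$$
which proves the second claim.

Since $\widehat\chi$ decays rapidly, the sum of $|\tau_\nu|$ with one, two or three indices fixed is $O(L^{d-1}\log L)$, $O(1)$ or $O(L^{1-d})$ respectively. Schur's test gives (a).

(b) On the two diagonal terms in $\epsilon$ we have $\omega=0$, so they contribute $O(L^{1-d}\prod|f_j|)$. The remaining term equals
$$\frac{L^{1-d}}{2\pi}\iint\chi(t)e^{-i\nu t}\,Sf_1\,\overline{S\bar f_2}\,Sf_3\,\overline{S\bar f_4}\,dx\,dt. \tag{5.2}$$
By (S) with $q=4$, it is $\lesssim L^{1-d}L^{d-2}\prod|f_j|$.

(c) For a unit vector $f$, (S) with $q=7/2$ gives
$$\|Sf\|_{L^3}^3\le\|Sf\|_{L^2}^{2/3}\|Sf\|_{L^{7/2}}^{7/3}\lesssim L^{d/2-4/3}.$$
Let $1/q=1/3-1/Q$. Interpolating with $L^\infty$ costs a factor $L^{O(1/Q)}\lesssim1$, so the bound for $\|Sf\|_{L^3}$ also holds for $\|Sf\|_{L^q}$. Apply Hölder's inequality to (5.2) with exponents $(Q,3,3,q)$, and add the diagonal terms:
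$$|W|_{(j)}\lesssim L^{1-d}\big(L^{d/2-4/3}\|SW\|_{L^Q}+|W|\big).$$
Each value of $SW$ is Gaussian with variance $O(L^d)$. By Fubini's theorem, $\|SW\|_{L^Q}$ has $L^Q(\mathbb P)$ norm $\lesssim\sqrt QL^{d/2}$, and so does $|W|$. Since $1-d/2\le-1/3$, this gives (c). $\square$

### 5.2. Comparison with white noise

The next lemma replaces the iterates by independent Gaussian vectors, at the cost of their gradients.

**Lemma 5.2.** *Let $F,G$ be vector valued polynomials with mean zero. For a complex seminorm $\mathsf n$ and $q\ge1$,*
$$\|\mathsf n(F)\|_q\le\pi\|\nabla F\|_q\|\mathsf n(W)\|_q. \tag{5.3}$$
*If $M$ is a matrix valued bilinear map, $1/q=1/q_1+1/q_2\le1$, and $q_1,q_2\le Q$, then*
$$\|M(F,G)-\mathbb EM(F,G)\|_q\lesssim\|\nabla F\|_{q_1}\|\nabla G\|_{q_2}\|M(W,W')\|_Q. \tag{5.4}$$

*Proof.* If $Z$ is a real matrix with $|Z|\le1$, then $Zg'+(1-ZZ^T)^{1/2}W'$ is a standard Gaussian vector. Jensen's inequality gives $\|\mathsf n(Zg')\|_q\le\|\mathsf n(W)\|_q$. Separating real and imaginary parts, any complex matrix $Z$ satisfies
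$$\|\mathsf n(Zg')\|_q\le2|Z|\,\|\mathsf n(W)\|_q.$$
Using this in (G3), conditionally on $g$, proves (5.3).

For (5.4), apply (G3) to $M(F,G)$. This produces the two terms $M(\nabla F\,g',G)$ and $M(F,\nabla G\,g')$. Conditioning on $g$ as above and using Hölder's inequality,
$$\|M(\nabla F\,g',G)\|_q\le2\big\||\nabla F|\,|M(W,G)|\big\|_q\le2\|\nabla F\|_{q_1}\|M(W,G)\|_{q_2}.$$
Now condition on $W$ and apply (5.3) to $G$. The other term is symmetric. $\square$

For $1\le m\le Q/4$ write $[V]_m=\|V^*\|_{Q/m}$. Hölder's inequality reads $[VV']_{m+m'}\le[V]_m[V']_{m'}$. If $F$ is covariant and supported in a unit cube, then (5.3) and the bound $F^*\le|F|+K(\nabla F)^*$ give
$$[F]_m\lesssim\sqrt Q\,L^{d/2}[\nabla F]_m. \tag{5.5}$$

**Lemma 5.3.** *Let $F,G$ be covariant polynomials supported in unit cubes. Let $M_\nu$ be the matrix obtained by inserting them into two of the first three slots of $\tau_\nu$, conjugating any entry placed in slot $2$. For $m_1+m_2\le Q/4$ and $\mu\in\mathbb Z$,*
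$$\sum_{\nu\in\mathbb Z}\langle\nu+\mu\rangle^{-1}[M_\nu]_{m_1+m_2}\lesssim Q(\log L)^{3/2}[\nabla F]_{m_1}[\nabla G]_{m_2}.$$

*Proof.* Normalize $[\nabla F]_{m_1}=[\nabla G]_{m_2}=1$. Let $q=Q/(m_1+m_2)$, and let $i,j$ be the slots of $F,G$.

First consider the mean. By (2.3), $\mathbb EM_\nu=0$ if the slots are $1$ and $3$. Otherwise only terms with $k_i=k_j$ survive, and then $\epsilon\ne0$ forces all four indices to agree. So $\mathbb EM_\nu$ is diagonal, and its entries are $O(L^{1-d})$ by the Poincaré inequality.

Next insert $W,W'$ in place of $F,G$. Apply (G4) in $W$, and then in $W'$ to the resulting block row and block column. This bounds the $L^Q$ norm by a constant times $Q$ times the largest flattening norm of $\tau_\nu$. By Lemma 5.1(a) and (5.4),
$$\|M_\nu\|_q\lesssim Q(\log L)^{1/2}.$$

A shift with $|h|\le K$ changes $F$ by a vector of norm at most $K(\nabla F)^*$, and similarly for $G$. Expanding by bilinearity and using Lemma 5.1(b),
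$$M_\nu^*\lesssim|M_\nu|+K(\nabla F)^*|G|_{(j)}+K(\nabla G)^*|F|_{(i)}+K^2L^{-1}(\nabla F)^*(\nabla G)^*,$$
where the entry in slot $2$ is again conjugated. The two middle terms have $L^q$ norm $\lesssim\sqrt Q$, by Hölder's inequality, (5.3) and Lemma 5.1(c). The last has $L^q$ norm at most $1$. Hence $[M_\nu]_{m_1+m_2}\lesssim Q(\log L)^{1/2}$.

This bound handles the terms with $|\nu+\mu|\le L^{4d}$. For the others, note that the absolute values of all entries of all the $\tau_\nu$ sum to $O(L^{2d+1})$. By (5.5), these terms contribute $\lesssim L^{-4d}L^{2d+1}QL^d\le1$. $\square$

### 5.3. Proof of Proposition 4.3

We work with $2\pi$-periodic fields $V(t)=\sum_{B,\mu}e^{i\mu t}V_{B,\mu}$. Each $V_{B,\mu}$ is a polynomial whose values are vectors supported in the unit cube $B$, or matrices with rows indexed by $B$. Set $[V]_m=\sum_{B,\mu}[V_{B,\mu}]_m$. Call a vector valued field covariant if all its pieces are.

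Fix $s\in[0,1]$. For $\mu\in\mathbb Z$, choose a $2\pi$-periodic function $\psi_\mu$ that equals $\int_s^te^{i\mu t'}dt'$ on $[0,1]$ and whose Fourier coefficients have $\ell^1$ norm $\lesssim\langle\mu\rangle^{-1}$. For $\mu\ne0$ the integral itself works, and for $\mu=0$ we periodize $\chi(t)(t-s)$. If $f_j$ is supported in $B_j$, then (5.1) gives, on $[0,1]$,
$$\mathcal I_s\mathcal C(e^{i\mu_1t}f_1,e^{i\mu_2t}f_2,e^{i\mu_3t}f_3)=\frac{i\delta}2\sum_\nu\psi_{\nu+\mu_1+\mu_2+\mu_3}(t)\,\tau_\nu(f_1,f_2,f_3,\cdot).$$
We use the right side to extend $\mathcal I_s\mathcal C$ to periodic fields. This does not change the iterates on $[0,1]$, and it makes them covariant fields.

Each output above meets $O(1)$ unit cubes. Summing Lemma 5.3 over the pieces gives, for covariant $F,G$, arbitrary $V$, and $m_0+m_1+m_2\le Q/4$,
$$[\mathcal I_s\mathcal C(V,\bar F,G)]_{m_0+m_1+m_2}\le(\log L)^5\,[V]_{m_0}[\nabla F]_{m_1}[\nabla G]_{m_2}. \tag{5.6}$$
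The same bound holds for $\mathcal I_s\mathcal C(F,\bar V,G)$ and $\mathcal I_s\mathcal C(F,\bar G,V)$.

*The iterates.* Let $y_n=[\nabla\mathcal J_n]_{2n+1}$. Then $y_0\le\sum_B\sup_B\sqrt{n_{\rm in}}\lesssim1$. Differentiate the recursion for $\mathcal J_n$, and apply (5.6) with $V$ equal to the differentiated factor:
$$y_n\le3(\log L)^5\sum_{n_1+n_2+n_3=n-1}y_{n_1}y_{n_2}y_{n_3}.$$
There are at most $8^n$ ternary trees with $n$ branching nodes. Hence $y_n\le y_0(24y_0^2(\log L)^5)^n\lesssim(\log L)^{6n}$, which implies the first bound of the proposition.

*The kernels.* Let $\mathbf e_\ell$ be the $\ell$-th basis vector. By Fubini's theorem, for $z\in\mathbb C$,
$$(\mathscr L^n)^+_{k\ell}(t,s)z+(\mathscr L^n)^-_{k\ell}(t,s)\bar z=\Big((\mathcal I_s\mathcal B)^{n-1}\big(\mathcal B(s)(z\mathbf e_\ell)\big)\Big)_k(t),$$
where $\mathcal B(s)(z\mathbf e_\ell)$ is viewed as a field constant in time. It suffices to bound the right side for $z=1$ and $z=i$.

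Expand each of the $n$ copies of $\mathcal B$ by choosing a slot and two iterates $\mathcal J_{n_j},\mathcal J_{n_j'}$. The part of degree $2m$ consists of the terms with $\sum_j(n_j+n_j'+1)=m$. There are at most $3^n\binom{m+n-1}{2n-1}\le12^m$ of these, and $2m\le6N^2\le Q/4$.

Let $V$ be the innermost factor of one such term. Vectors supported in unit cubes satisfy $|f*f'|\lesssim L^{d/2}|f||f'|$. So (5.5) gives
$$[V]_{2n_1+2n_1'+2}\lesssim L^{1-d}L^{d/2}\,QL^d\,y_{n_1}y_{n_1'},$$
which is at most $L^dy_{n_1}y_{n_1'}$ for large $L$. By (5.6), each later step costs a factor $(\log L)^5y_{n_j}y_{n_j'}$. Each term therefore has $[\cdot]_{2m}$ norm at most $L^d(\log L)^{6m}$. Summing over the terms proves the second bound. $\square$

## 6. The remainder

We now prove Proposition 4.4. The relative energy controls high frequencies by low ones, so bounds on the kernels in a weak norm will suffice. This step uses the defocusing sign in (NLS).

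In this section $c$ denotes constants that depend only on $d$ and may change from line to line. Since $L$ is large, powers $L^c$ absorb all implicit constants, as well as $\kappa^{-1}$ and powers of $N$. Define
$$|f|_+=\sum_k\langle k\rangle^2|f_k|,\qquad|f|_-^2=\sum_k\langle k\rangle^{-2d}|f_k|^2,\qquad|f|_\infty=\sup_k|f_k|.$$

### 6.1. The good event

For $1\le n\le N$ put
$$\Gamma_n^2=\int_0^1\sum_k\langle k\rangle^{-2d}\Big(\sum_{\zeta,\ell}\int_0^t|(\mathscr L^n)^\zeta_{k\ell}(t,s)|\,ds\Big)^2dt,$$
and put $\Gamma_0^2=\sum_k\langle k\rangle^{-2d}$. For every $t_0\le1$ and $0\le n\le N$,
$$\Big(\int_0^{t_0}|\mathscr L^nf|_-^2\,dt\Big)^{1/2}\le\Gamma_n\sup_{t\le t_0}|f|_\infty. \tag{6.1}$$

Corollary 4.5 and Minkowski's inequality give $\|\Gamma_n\|_p\le L^c\rho^n$. We also have $|\mathcal C(f_1,f_2,f_3)|_+\lesssim\prod_j|f_j|_+$. So the recursion for $\mathcal J_n$, Hölder's inequality and Corollary 4.5 give $\|\sup_t|\mathcal J_n|_+\|_p\le L^c\rho^n$.

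By Markov's inequality, after increasing $c$ by $2$, the event
$$E'=\Big\{\Gamma_n+\sup_t|\mathcal J_n|_+\le L^c\rho^n\ \text{ for all }n\le N\Big\}$$
has probability at least $1-L^{-p}$. From now on we work on $E\cap E'$. There, for all $t\in[0,1]$,
$$|\mathcal J|_++|\partial_t\mathcal J|_+\le L^c,\qquad|\mathcal R|_++|\partial_t\mathcal R|_+\le L^c\rho^N. \tag{6.2}$$

### 6.2. The relative energy

On the unit torus let
$$w=e^{2i\kappa\mathcal Mt}Sa,\qquad U=e^{2i\kappa\mathcal Mt}S\mathcal J,\qquad v=w-U,$$
so that $\|v\|_{L^2}=|b|$. Let $\mathcal D$ multiply $e^{2\pi iLk\cdot x}$ by $\pi\delta L^2|k|_\beta^2$. With the inner product $\langle f,f'\rangle=\operatorname{Re}\int f\bar f'$, define
$$H(f)=\tfrac12\langle\mathcal Df,f\rangle+\tfrac\kappa4\|f\|_{L^4}^4,\qquad H'(f)=\mathcal Df+\kappa|f|^2f.$$
Then $\partial_tw=iH'(w)$. Conservation of $H$ and (6.2) at $t=0$ give $\|w\|_{L^4}\le L^c$. In particular $|b|_\infty\le\|v\|_{L^2}\le L^c$.

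The approximate solution satisfies $\partial_t\mathcal J=\mathcal C(\mathcal J,\overline{\mathcal J},\mathcal J)-\partial_t\mathcal R$, and
$$S\mathcal C(f,\bar f,f)=i\kappa\big(|Sf|^2-2\|Sf\|_{L^2}^2\big)Sf. \tag{6.3}$$
The term $\mathcal C$ does not change the mass, so $\big||\mathcal J|^2-\mathcal M\big|\le L^c\rho^N$. Therefore $\partial_tU=iH'(U)+Z$, where
$$Z=-e^{2i\kappa\mathcal Mt}S\partial_t\mathcal R+2i\kappa(\mathcal M-|\mathcal J|^2)U.$$
By (6.2),
$$\|Z\|_{L^\infty}+\|\mathcal DZ\|_{L^\infty}\le L^c\rho^N,\qquad\|U\|_{L^\infty}+\|\partial_tU\|_{L^\infty}\le L^c.$$

Define $\mathcal E=H(w)-H(U)-\langle H'(U),v\rangle$, so that $\mathcal E(0)=0$. With $\gamma=\operatorname{Re}(\bar Uv)$, its quartic part is the integral of $\frac\kappa4\big((2\gamma+|v|^2)^2+2|U|^2|v|^2\big)$. Since $|U|^2|v|^2\ge\gamma^2$, minimizing in $\gamma$ gives
$$\mathcal E\ge\tfrac12\langle\mathcal Dv,v\rangle+\tfrac\kappa{12}\|v\|_{L^4}^4. \tag{6.4}$$

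Differentiating, and using $\langle if,f\rangle=0$,
$$\partial_t\mathcal E=\big\langle\partial_tU,\,H'(w)-H'(U)-H''(U)v\big\rangle-\big\langle Z,\,H'(w)-H'(U)\big\rangle.$$
The second term is at most $L^c\rho^N$ in absolute value, after moving $\mathcal D$ onto $Z$. In the first term the contributions of $\mathcal D$ cancel, so it is bounded by $L^c(\|v\|_{L^2}^2+\|v\|_{L^3}^3)$. By (6.4), $\|v\|_{L^3}^3\le\|v\|_{L^2}\|v\|_{L^4}^2\le L^c|b|\,\mathcal E^{1/2}$. Hence
$$\partial_t\mathcal E\le\mathcal E+L^c(|b|^2+\rho^N).$$

Inequality (6.4) also gives $\sum_k|k|^2|b_k|^2\le\mathcal E$. Splitting at $|k|=\Lambda\ge1$,
$$|b|^2\le\Lambda^{-2}\mathcal E+(2\Lambda)^{2d}|b|_-^2.$$
Choose $\Lambda^2$ to be the power $L^c$ in the differential inequality. With a larger $c$, we obtain
$$\partial_t\mathcal E\le2\mathcal E+L^c(|b|_-^2+\rho^N),\qquad|b|^2\le\mathcal E+L^c|b|_-^2.$$
Put $\Phi(t_0)=\int_0^{t_0}(\mathcal E+|b|^2)\,dt$. Gronwall's inequality gives
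$$\sup_{t\le t_0}\mathcal E+\Phi(t_0)\le L^c\Big(\rho^N+\int_0^{t_0}|b|_-^2\,dt\Big). \tag{6.5}$$

### 6.3. Proof of Proposition 4.4

Bound each Fourier coefficient by the $L^1$ norm of the function. Then (6.3) and (6.4) give
$$\sup_{t\le t_0}|\mathcal N|_\infty\le L^c\int_0^{t_0}\big(\|v\|_{L^2}^2+\|v\|_{L^3}^3\big)dt\le L^c\Phi(t_0).$$
Iterating (2.1) yields
$$b=\mathscr L^Nb+\sum_{n<N}\mathscr L^n(\mathcal R+\mathcal N).$$
Use (6.1), (6.2), the definition of $E'$ and the bound $|b|_\infty\le L^c$ to get
$$\Big(\int_0^{t_0}|b|_-^2\,dt\Big)^{1/2}\le L^c\big(\rho^N+\Phi(t_0)\big).$$
Together with (6.5), this gives a constant $c_0=c_0(d)$ such that
$$\sup_{t\le t_0}\mathcal E+\Phi(t_0)\le L^{c_0}\big(\rho^N+\Phi(t_0)^2\big),\qquad0\le t_0\le1.$$

Now require $\rho\le e^{-(2c_0+d+6)}$. This condition on $\delta$ does not involve $p$, and it gives $\rho^N\le L^{-2c_0-d-5}$ for large $L$. Since $\Phi$ is continuous and $\Phi(0)=0$, a continuity argument gives $\Phi\le2L^{c_0}\rho^N$ on $[0,1]$. The last display then gives the same bound for $\mathcal E$. Finally, by (6.4),
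$$|b_k(t)|^4\le\|v\|_{L^4}^4\le12\kappa^{-1}\mathcal E\le L^{-4}.$$
This proves Proposition 4.4 and completes the proof of Theorem 1.2. $\square$

## References

[BC] Y. Bruned, V. Clarisse, Kruskal-style algorithm for cubic Schrödinger equation molecule reduction, arXiv:2603.23298.

[BD] J. Bourgain, C. Demeter, The proof of the $\ell^2$ decoupling conjecture, Ann. of Math. 182 (2015).

[BDH] A. Black, R. Drogin, F. Hernández, Tail bounds for the Dyson series of random Schrödinger equations, arXiv:2502.02566.

[C] S. Chatterjee, Fluctuations of eigenvalues and second order Poincaré inequalities, Probab. Theory Related Fields 143 (2009).

[CG] C. Collot, P. Germain, On the derivation of the homogeneous kinetic wave equation, Comm. Pure Appl. Math. 78 (2025).

[D] C. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979).

[DH0] Y. Deng, Z. Hani, On the derivation of the wave kinetic equation for NLS, Forum Math. Pi 9 (2021).

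[DH1] Y. Deng, Z. Hani, Full derivation of the wave kinetic equation, Invent. Math. 233 (2023); arXiv:2104.11204.

[DH2] Y. Deng, Z. Hani, Propagation of chaos and higher order statistics in wave kinetic theory, arXiv:2110.04565.

[DH3] Y. Deng, Z. Hani, Derivation of the wave kinetic equation: full range of scaling laws, arXiv:2301.07063.

[DH4] Y. Deng, Z. Hani, Long time justification of wave turbulence theory, arXiv:2311.10082.

[DNY] Y. Deng, A. Nahmod, H. Yue, Random tensors, propagation of randomness, and nonlinear dispersive equations, Invent. Math. 228 (2022).

[dS] A.-S. de Suzzoni, General remarks on the propagation of chaos in wave turbulence and application to the incompressible Euler dynamics, arXiv:2206.14744.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[K] C. Kaneshiro, A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue, arXiv:2512.02250.

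[KV] R. Killip, M. Vişan, Scale invariant Strichartz estimates on tori and applications, Math. Res. Lett. 23 (2016).

[LP] F. Lust-Piquard, G. Pisier, Non commutative Khintchine and Paley inequalities, Ark. Mat. 29 (1991).

[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[NPR] I. Nourdin, G. Peccati, G. Reinert, Second order Poincaré inequalities and CLTs on Wiener space, J. Funct. Anal. 257 (2009).

[P] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in Lecture Notes in Math. 1206, Springer, 1986.
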